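# Coulomb scattering lifetime of a two-dimensional electron gas beyond the random-phase approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inelastic broadening of quasiparticles in a clean two-dimensional electron gas is usually taken to follow the $T^2\ln T$ law of the random-phase approximation (RPA). Half of this logarithm comes from collinear collisions and half from head-on collisions. We sum the ladder diagrams that are singular in each geometry. A sum rule for the particle-hole scattering matrix shows that the collinear part is at most a constant times $T^2$. The head-on part is given at high density by an explicit universal function of $r_s\ln(\varepsilon_F/T)$. The low-temperature broadening starts at one half of the RPA value, however small $r_s$ is, and crosses over on cooling to $T^2\ln\ln(\varepsilon_F/T)$.

---

The width $\Gamma$ of a quasiparticle state is the most direct measure of electron-electron collisions in a Fermi liquid. In a two-dimensional electron system it can be read from the tunneling resonance between parallel quantum wells [1]. Zheng and Das Sarma [2] and Jungwirth and MacDonald [3] accounted for such measurements in the RPA, and fixed the coefficient of the logarithmic law found earlier [4]. For an energy $|\xi|\lesssim T$ from the Fermi level, with $\hbar=k_B=1$, the law is

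$$
\Gamma_{\rm RPA}(\xi)\simeq\frac{\xi^2+\pi^2T^2}{4\pi\varepsilon_F}\,L,\qquad L=\ln\frac{\varepsilon_F}{T}. \tag{1}
$$

It is commonly regarded as exact at high density. In this letter we find that vertex corrections change its coefficient at arbitrarily small $r_s$, and at lower temperatures change its form.

Equation (1) has been refined in several directions. Liao *et al.* [5] obtained the subleading RPA terms. Qian and Vignale [6] added exchange with a static interaction and reported a factor $3/4$ at high density. Boeve and Hofmann [7] evaluated the nonlogarithmic terms of the collision integral for regular static potentials. The closest work is that of Novikov [8], who, like Menashe and Laikhtman [9], included the Cooper ladder. He dropped the head-on collisions, which this ladder suppresses, kept the collinear ones, and concluded that $T^2\ln T$ survives as $T\to0$ with half the coefficient. The Cooper ladder has also been studied for screened Coulomb scattering [10] and for the specific heat [11]. That resummation softens the collinear singularity was seen by Chubukov *et al.* [12] for weak short-range forces, and by Nilsson and Castro Neto [13] in a Landau model. We build on both ideas. The new elements are a uniform bound on the collinear rate and the complete crossover function for the Coulomb gas.

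Let $q_s$ be the Thomas-Fermi wave number and $\alpha=q_s/2k_F=r_s/\sqrt2$. Let $\langle\cdots\rangle$ denote the average over $\xi$ with the weight $-\partial n/\partial\xi$, where $n$ is the Fermi function. We split the broadening into collinear and head-on parts, $\Gamma=\Gamma_c+\Gamma_h$, and obtain

$$
\Gamma_c\ge0,\qquad \langle\Gamma_c\rangle\le\frac{2\pi}{3}\,(1+4\pi\ln2)\,\frac{T^2}{\varepsilon_F}, \tag{2}
$$

$$
\Gamma_h(\xi)=\frac{\xi^2+\pi^2T^2}{8\pi\varepsilon_F}\left[\frac{\Phi(\alpha L)}{\alpha}+O\!\left(\ln\frac1\alpha+\alpha L\ln^2\frac1\alpha\right)\right]. \tag{3}
$$

Equation (2) holds for every $\alpha$, and Eq. (3) for small $\alpha$. The function $\Phi$ has no parameters:

$$
\Phi(\lambda)=\int_0^\lambda a(\lambda')^2\,d\lambda',\qquad
a(\lambda)=\int_{-\infty}^{\infty}\frac{g(y)\,dy}{1+\lambda g(y)},\qquad
g(y)=\frac1\pi\int_0^\infty\frac{x\,e^{-x|y|}}{1+x^2}\,dx. \tag{4}
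$$

We derive these results, with their error bounds, for the two ladders specified below. That the remaining diagrams leave the leading term unchanged is shown at the end by the power counting usual in high-density expansions. That step is not a theorem about the many-body Hamiltonian.

We begin with the kinematics. The dispersion is $\xi_k=k^2/2m-\varepsilon_F$, and $\nu=m/2\pi$ is the density of states per spin. The bare and statically screened interactions are

$$
v(q)=\frac{q_s}{2\nu q},\qquad W(q)=\frac{1}{2\nu}\,\frac{q_s}{q+q_s}.
$$

Note that $\nu W(0)=1/2$ at every density. In a collision, $\mathbf k$ and $\mathbf p=\mathbf k+\mathbf q+\mathbf Q$ go into $\mathbf k+\mathbf q$ and $\mathbf k+\mathbf Q$. As in Ref. [2], $\Gamma=-2\,{\rm Im}\,\Sigma$ is the sum of the electron and hole rates. In terms of the full on-shell direct and exchange amplitudes [14],

$$
\Gamma(\xi_k)=\pi\int\frac{d^2q\,d^2Q}{(2\pi)^4}\,\mathcal W\,\Theta\;\delta\!\left(\frac{\mathbf q\cdot\mathbf Q}{m}\right),\qquad
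\mathcal W=2|M_d|^2+2|M_x|^2-2\,{\rm Re}\,M_dM_x^*, \tag{5}
$$

where $\Theta=n_{\mathbf p}(1-n_{\mathbf k+\mathbf q})(1-n_{\mathbf k+\mathbf Q})+(1-n_{\mathbf p})\,n_{\mathbf k+\mathbf q}\,n_{\mathbf k+\mathbf Q}$. The four momenta form a rectangle with center $\mathbf c=(\mathbf k+\mathbf p)/2$. The energy transfers are $\omega=\mathbf c\cdot\mathbf q/m$ and $\Omega=\mathbf c\cdot\mathbf Q/m$, and

$$
\int d\omega\,d\Omega\;\Theta=\tfrac12(\xi^2+\pi^2T^2).
$$

We define $\Gamma_c$ and $\Gamma_h$ as the contributions of $c^2\ge k_F^2/2$ and $c^2<k_F^2/2$. Both regions are symmetric under $\mathbf q\leftrightarrow\mathbf Q$.

Let $\phi\in(0,\pi)$ be the angle between $\mathbf k$ and the axis of $\mathbf q$, and set $k_\parallel=k\cos\phi$, $k_\perp=k\sin\phi$. With signed components $q$ and $Q$, the measure $d^2q\,d^2Q\,\delta(\mathbf q\cdot\mathbf Q/m)$ equals $m\,d\phi\,dq\,dQ$. Since $\omega=q(k_\parallel+q/2)/m$ and $\Omega=Q(k_\perp+Q/2)/m$,

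$$
d\phi\,dQ=\frac{m^2\,d\omega\,d\Omega}{|q|\,k_\perp|k_\perp+Q|}. \tag{6}
$$

In the head-on region we take $|Q|\ge|q|$ and double the result. Up to relative corrections $T/\varepsilon_F$ we have $q^2+Q^2=4(k_F^2-c^2)$, so $|Q|\ge k_F$. This forces $Q=-2k_\perp$ and $k_\perp\ge k_F/2$. Adding the two signs of $q$ gives

$$
\Gamma_h=\frac{1}{2\pi\varepsilon_F}\int d\omega\,d\Omega\;\Theta\int\frac{dq}{q}\,\frac{k_F^2}{k_\perp^2}\,\nu^2\mathcal W. \tag{7}
$$

Here $q$ runs from order $|\omega|/v_F$ to order $k_F$, and $k_F^2/k_\perp^2=1+O(q^2/k_F^2+\omega^2/v_F^2q^2)$.

The other root, $Q\simeq\Omega/v_F$, has the same Jacobian for $T/v_F\ll q\ll k_F$ and produces the collinear logarithm. In the RPA at small $\alpha$, $\nu^2\mathcal W=1/2$ for $T/v_F\ll q\ll q_s$ on both roots. Each root then gives one half of Eq. (1).

We first treat the collinear collisions. In their logarithmic range, $\mathbf Q$ makes a small angle $\theta\sim\max(T/v_Fq,\;q/k_F)$ with the Fermi velocity. The point $(Q,\Omega)$ therefore lies at the edge of the particle-hole continuum, where the spectral weight grows as $\nu\cot\theta$. Each further rung of the ladder in this channel brings a factor of order $\nu W(0)\cot\theta$. This factor is large and contains no power of $r_s$, so the ladder must be summed.

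At fixed $\mathbf Q$, label the pair $(\mathbf k,\mathbf k+\mathbf Q)$ by $\mathbf k$, and write $\Omega_{\mathbf k}=\xi_{\mathbf k+\mathbf Q}-\xi_{\mathbf k}$ and $\Delta_{\mathbf k}=n_{\mathbf k}-n_{\mathbf k+\mathbf Q}$. The charge ($s$) and spin ($a$) amplitudes obey

$$
A=F+FGA,\qquad G_{\mathbf k}=\frac{\Delta_{\mathbf k}}{\Omega-\Omega_{\mathbf k}+i0},\qquad
F^a=-W(|\mathbf k-\mathbf k'|),\quad F^s=F^a+2v(Q). \tag{8}
$$

Operator products mean $\int d^2k/(2\pi)^2$. The collision takes pair $\mathbf k$ into pair $\mathbf k'=\mathbf k+\mathbf q$, and $\mathcal W=\frac12(|A^s|^2+3|A^a|^2)$.

Define the on-shell matrix

$$
t=\rho^{1/2}A\rho^{1/2},\qquad \rho=\pi|\Delta_{\mathbf k}|\,\delta(\Omega-\Omega_{\mathbf k}),
$$

where $\rho^{1/2}$ denotes restriction to the line $\Omega_{\mathbf k}=\Omega$ with this weight. Because $F$ is Hermitian, $A-A^\dagger=A^\dagger(G-G^\dagger)A$. Hence $1-2i\,{\rm sgn}(\Omega)\,t$ is unitary and $\|t\|\le1$. The Hilbert-Schmidt and trace norms then satisfy $\|t\|_2^2\le\|t\|_1$.

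The difference $F^s-F^a$ has rank one, and so does $t^s-t^a$. The latter is half the difference of two unitary operators, up to a phase, so its norm is at most one. Thus

$$
\|t^s\|_2^2+3\|t^a\|_2^2\le4\|t^a\|_1+1. \tag{9}
$$

The thermal average of Eq. (5) can be written with these norms. We have $\langle\Gamma\rangle=(\nu T)^{-1}\int d^2k\,(2\pi)^{-2}\,n_{\mathbf k}(1-n_{\mathbf k})\Gamma$, and on shell

$$
n_{\mathbf k}(1-n_{\mathbf k})\,\Theta=\frac{\Delta_{\mathbf k}\Delta_{\mathbf k'}}{4\sinh^2(\Omega/2T)}.
$$

By symmetry we keep the half of the collinear region in which $\mathbf c$ has its larger component along $\mathbf Q$, and double. That component is at least $k_F/2$, so $|\Omega|\ge v_FQ/2$. Dropping all other restrictions on the positive integrand gives

$$
\langle\Gamma_c\rangle\le\frac{1}{4\pi\nu T}\int\frac{d^2Q}{(2\pi)^2}\int_{|\Omega|\ge v_FQ/2}d\Omega\;\frac{\|t^s\|_2^2+3\|t^a\|_2^2}{\sinh^2(\Omega/2T)}. \tag{10}
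$$

The integral over $\Omega$ is controlled by a sum rule. Let $w_{\mathbf k}=\Delta_{\mathbf k}/\Omega_{\mathbf k}>0$, and let $f_i$ be the eigenvalues of $\hat F=w^{1/2}Fw^{1/2}$. For any Hermitian $F$ with $\sum_i|f_i|<\infty$ that satisfies the stability condition $f_i>-1$,

$$
\int_{-\infty}^{\infty}\frac{d\Omega}{|\Omega|}\,\|t\|_1\le\pi S,\qquad S=\sum_i|\ln(1+f_i)|. \tag{11}
$$

This is a particle-hole analog of the Birman-Krein bound in potential scattering [15]. As $Q,T\to0$, the $f_i$ become the Landau parameters.

To prove Eq. (11), replace $F$, $G$, $\rho$ by $\hat F$, $\hat G=G/w$, $\hat\rho=\rho/w$, which leaves $t$ unchanged. Switch on the interaction as $s\hat F$, with $0\le s\le1$, and put

$$
R=(1-s\hat F\hat G)^{-1},\qquad R'=(1-s\hat G\hat F)^{-1},\qquad \chi=\hat GR=R'\hat G.
$$

For trace-class $\hat F$, the boundary values needed below exist for almost every $\Omega$ [15]. Differentiating the ladder equation gives $dt/ds=\hat\rho^{1/2}R\hat FR'\hat\rho^{1/2}$. The resolvent identity gives

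$$
J\equiv-{\rm sgn}(\Omega)\,\frac{\chi-\chi^\dagger}{2i}=R^\dagger\hat\rho R=R'\hat\rho R'^\dagger .
$$

By the Cauchy-Schwarz inequality,

$$
\left\|\frac{dt}{ds}\right\|_1\le\big\|\hat\rho^{1/2}R|\hat F|^{1/2}\big\|_2\,\big\||\hat F|^{1/2}R'\hat\rho^{1/2}\big\|_2={\rm Tr}\big(|\hat F|J\big). \tag{12}
$$

Now let $D$ be multiplication by $\Omega_{\mathbf k}$, and let $B=1+s\hat F>0$. Then $\chi^{-1}=\Omega D^{-1}-B$, so

$$
\chi=B^{-1/2}\,\frac{H}{\Omega-H+i0}\,B^{-1/2},\qquad H=B^{1/2}DB^{1/2}.
$$

Since $H$ is self-adjoint, $J$ is the continuous part of $\pi|\Omega|B^{-1/2}\delta(\Omega-H)B^{-1/2}$. Therefore $\int d\Omega\,J/|\Omega|\le\pi B^{-1}$. Integrating Eq. (12) over $\Omega$ and $s$, with $t=0$ at $s=0$, gives

$$
\int\frac{d\Omega}{|\Omega|}\,\|t\|_1\le\pi\sum_i\int_0^1\frac{|f_i|\,ds}{1+sf_i}=\pi S,
$$

which is Eq. (11).

For the Coulomb gas, $W(|\mathbf k-\mathbf k'|)$ is a positive operator. Indeed $1/(q+q_s)=\int_0^\infty e^{-z(q+q_s)}dz$, and $e^{-zq}$ is the Fourier transform of the positive Poisson kernel. The eigenvalues of $\hat F^a$ are therefore nonpositive, and

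$$
\sum_i|f_i|=W(0)\int\frac{d^2k}{(2\pi)^2}\,w_{\mathbf k}\le\nu W(0)=\frac12,
$$

because the static Lindhard function never exceeds $\nu$. Using $-\ln(1-x)\le2x\ln2$ on $[0,\frac12]$, we find $S\le\ln2$ for all $Q$, $T$ and $r_s$.

We insert Eqs. (9) and (11) in Eq. (10). The function $\Omega/\sinh^2(\Omega/2T)$ decreases for $\Omega>0$, so in the term containing $\|t^a\|_1$ it may be replaced by its value at $\Omega=v_FQ/2$. The two integrals that remain are

$$
\int\frac{d^2Q}{(2\pi)^2}\,\frac{v_FQ/2}{\sinh^2(v_FQ/4T)}
=\int\frac{d^2Q}{(2\pi)^2}\int_{|\Omega|\ge v_FQ/2}\frac{d\Omega}{\sinh^2(\Omega/2T)}
=\frac{8\pi T^3}{3v_F^2}.
$$

With $\nu v_F^2=\varepsilon_F/\pi$, this proves Eq. (2). The constant is not sharp, but the bound contains no logarithm.

The same proof applies to any stable Hermitian rungs, with the Coulomb term split off as above. It gives

$$
\langle\Gamma_c\rangle\le\frac{2\pi}{3}\big[1+\pi(S^s+3S^a)\big]\frac{T^2}{\varepsilon_F}, \tag{13}
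$$

where $S^{s,a}$ are the suprema over $Q$ of $S$ for the short-range charge and spin rungs. Static renormalizations of the rung thus cannot restore the collinear logarithm.

Next we turn to the head-on collisions, for which the singular channel is the Cooper ladder. We make the standard reduction to a shell of half-width $\Lambda=\varepsilon_F\min(1,\alpha)$, in which the rung depends only on the scattering angle:

$$
u(\theta)=\nu W\!\left(2k_F\sin\tfrac\theta2\right)=\frac{\alpha}{2\left(\alpha+\sin\frac\theta2\right)},\qquad 0\le\theta\le2\pi .
$$

The dimensionless amplitude obeys

$$
\tau=u-uP\tau,\qquad
P(\theta)=\int_{-\Lambda}^{\Lambda}d\zeta\;\frac{1-n(\zeta+h)-n(\zeta-h)}{2\zeta-\mathcal E-i0}. \tag{14}
$$

Products now mean $\int d\theta/2\pi$, the pair energy is $\mathcal E=\xi_k+\xi_p$, and $h=v_Fc\cos\theta$, with $\theta$ measured from $\mathbf c$. The amplitude $\nu M_d$ is the kernel of $\tau$ at the scattering angle $\vartheta\sim q/k_F$, where $\vartheta\le\pi/2$. The amplitude $\nu M_x$ is the kernel at $\vartheta+\pi$.

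For $T,|h|\ll\Lambda$, the integral is

$$
P=\ln\frac{\Lambda}{2\pi T}-\frac12\sum_\pm\psi\!\left(\frac12-i\,\frac{\mathcal E\pm2h}{4\pi T}\right),
$$

where $\psi$ is the digamma function. For thermal $\mathcal E$ this equals $\ln[\Lambda/\max(|h|,T)]+O(1)$. For $|h|\gtrsim\Lambda$, $P$ is bounded. Hence, with $C$ denoting numerical constants,

$$
P=l+\delta P,\qquad l=\ln\frac{k_F}{\max(c,T/v_F)},\qquad
|\delta P|\le C\ln\!\left(2+\frac1\alpha\right)+\big|\ln|\cos\theta|\big|. \tag{15}
$$

Since $c=m|\omega|/q+O(T/v_F)$, we also have

$$
l=\ln\frac{v_Fq}{T}+O\!\left(1+\Big|\ln\frac{|\omega|}{T}\Big|\right). \tag{16}
$$

The Cooper logarithm thus runs from $0$ to $L$ as $q$ crosses the range of Eq. (7).

Without $\delta P$, the solution of Eq. (14) is

$$
\tau_l(\theta)=\sum_j\frac{u_j\,e^{ij\theta}}{1+lu_j},\qquad
u_j=\frac{1}{\pi j^2}\int_0^\pi(1-\cos j\theta)\,u''(\theta)\,d\theta\quad(j\ne0). \tag{17}
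$$

The expression for the harmonics follows from two integrations by parts. They are positive, because

$$
u''=\frac{\alpha\cos^2\frac\theta2}{4(\alpha+\sin\frac\theta2)^3}+\frac{\alpha\sin\frac\theta2}{8(\alpha+\sin\frac\theta2)^2}>0 .
$$

The largest is $u_0=O(\alpha\ln\alpha^{-1})$.

With $\delta P$ included, $\tau=\tau_l^{1/2}(1+X)^{-1}\tau_l^{1/2}$, where $X=\tau_l^{1/2}\,\delta P\,\tau_l^{1/2}$. The kernel of $\tau_l^{1/2}$ has squared norm $\tau_l(0)\le\frac12$ in either argument, so

$$
|\tau(\theta,\theta')-\tau_l(\theta-\theta')|\le\tau_l(0)\,\frac{\|X\|}{1-\|X\|}. \tag{18}
$$

To bound $X$, split $\delta P$ at $|\cos\theta|=d$. The part with $|\cos\theta|>d$ contributes at most $\min(u_0,1/l)\sup|\delta P|$. The rest contributes at most $\tau_l(0)\int|\delta P|\,d\theta/2\pi$, taken over $|\cos\theta|<d$. Choosing $d=\alpha$ gives

$$
\|X\|=O(\eta),\qquad \eta=\alpha\ln^2\frac1\alpha,
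$$

uniformly in $l$.

It remains to evaluate $\tau_l$ at small $\alpha$. Let $\bar u(\theta)=\alpha/(2\alpha+|\theta|)$ on the whole real line. Its Fourier transform is

$$
\gamma_j=\frac\alpha\pi\int_0^\infty\frac{\cos(2\alpha jx)}{1+x}\,dx=\alpha\,g(2\alpha j),
$$

where rotating the contour gives the form of $g$ in Eq. (4). The $\gamma_j$ obey the second formula of Eq. (17), with $\bar u''$ integrated up to infinity. On $(0,\pi)$ we have $|u''-\bar u''|\le C\alpha/(\alpha+\theta)$, and $\int_\pi^\infty\bar u''d\theta=O(\alpha)$. Therefore

$$
|u_j-\gamma_j|\le\frac{C\alpha\ln\alpha^{-1}}{j^2}.
$$

The map $x\mapsto x/(1+lx)$ has slope at most one. In $\tau_l$ we may thus replace $u_j$ by $\gamma_j$ and omit $j=0$, with a total error $O(\alpha\ln\alpha^{-1})$.

The new coefficients decrease with $|j|$. At $\theta=0$ their sum differs from the corresponding integral by at most $\int_0^{2\alpha}g\,dy$. For $\pi/2\le\theta\le3\pi/2$, summation by parts bounds the series by $C\gamma_1$. Both quantities are $O(\alpha\ln\alpha^{-1})$. Positivity of the harmonics also gives

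$$
0\le\tau_l(0)-\tau_l(\vartheta)\le u(0)-u(\vartheta)\le\min\!\left(\tfrac12,\ \frac{\vartheta}{4\alpha}\right).
$$

Together with Eq. (18), these estimates yield $\nu M_x=O(\eta)$ and

$$
\nu M_d=\tfrac12a(\alpha l)+O\big(\eta+\min(1,q/q_s)\big),\qquad
\nu^2\mathcal W=\tfrac12a(\alpha l)^2+O\big(\eta+\min(1,q/q_s)\big). \tag{19}
$$

We substitute Eq. (19) in Eq. (7). The main term gives $\frac12\int_0^La(\alpha l)^2dl=\Phi(\alpha L)/2\alpha$. The two error terms give $O(\eta L)$ and $O(\ln\alpha^{-1})$. The factor $k_F^2/k_\perp^2$, the end points, and the shift in Eq. (16) give $O(1)$, since $a^2$ is bounded and monotonic and $\ln|\omega/T|$ is integrable against $\Theta$. This proves Eq. (3).

We now compare with the existing theory. The function $g$ satisfies $\int g\,dy=1$ and $\int g^2dy=1/\pi$, and $1/g(y)-\pi y^2$ is bounded. It follows that $a=1-\lambda/\pi+O(\lambda^2)$ for small $\lambda$, and $a=(\pi/\lambda)^{1/2}[1+O(1/\lambda)]$ for large $\lambda$. Hence

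$$
\Phi(\lambda)=\lambda-\frac{\lambda^2}{\pi}+O(\lambda^3)\quad(\lambda\ll1),\qquad
\Phi(\lambda)=\pi\ln\lambda+O(1)\quad(\lambda\gg1). \tag{20}
$$

For $L\gg\ln\alpha^{-1}$, which is also the condition for Eq. (1), the collinear term is negligible. As $\alpha\to0$ with $\alpha L$ bounded,

$$
\frac{\langle\Gamma\rangle}{\langle\Gamma_{\rm RPA}\rangle}\simeq\frac{\Phi(\alpha L)}{2\alpha L}. \tag{21}
$$

The two limiting forms are

$$
\langle\Gamma\rangle\simeq\frac{\pi}{6}\,\frac{T^2}{\varepsilon_F}\ln\frac{\varepsilon_F}{T}\quad(\alpha L\ll1),\qquad
\langle\Gamma\rangle\simeq\frac{\pi^2}{6\alpha}\,\frac{T^2}{\varepsilon_F}\ln\!\left(\alpha\ln\frac{\varepsilon_F}{T}\right)\quad(\alpha L\gg1). \tag{22}
$$

For $\alpha L\ll1$ the ratio (21) is $1/2$, in place of the value $1$ of Refs. [2,3,5] or $3/4$ of Ref. [6]. Novikov [8] also obtained a factor $1/2$, but from the opposite class of collisions and in the opposite regime. The collinear logarithm that he retained is excluded by Eq. (2). Once the Cooper ladder becomes effective, no $T^2\ln T$ term remains.

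Within the two ladders, the double logarithm is the limit $T\to0$ at any fixed density. The cusp of $u$ at $\theta=0$ gives $1/u_j=4\pi\alpha j^2+O(1)$. For large $l$ and $|\theta|\le\pi$, Eq. (17) then sums to

$$
\tau_l(\theta)=\tfrac12\sqrt{\frac{\pi}{\alpha l}}\;e^{-|\theta|\sqrt{l/4\pi\alpha}}+O(l^{-3/2}).
$$

Choosing $d=1/l$ above gives $\|X\|=O(l^{-1}\ln l)$. Since $\vartheta\sim e^{l-L}$, the exponential in $M_d$ matters only for $L-l=O(\ln L)$. On any bounded range of $l$, $P$ tends in the mean to the nonnegative function $\max(0,\ln\Lambda/|h|)$, so $\tau$ stays bounded there. Equations (2) and (7) now give

$$
\langle\Gamma\rangle=\frac{T^2}{\varepsilon_F}\left[\frac{\pi^2}{6\alpha}\ln L+O(1)\right],\qquad T\to0\ \text{at fixed }\alpha. \tag{23}
$$

The double logarithm comes from the $|q|$ term in the screened Coulomb interaction. For a contact repulsion $u$, $\int dl\,[u/(1+lu)]^2$ converges, and the rate is simply of order $T^2$.

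Finally, we estimate the terms omitted from Eqs. (8) and (14). They are of four kinds.

(i) When $q$ and $Q$ are both of order $T/v_F$, all three two-particle channels are strongly coupled, and neither ladder is accurate. This region has no logarithmic phase space, so a bounded amplitude contributes $O(T^2/\varepsilon_F)$. We make no claim about the constant under the logarithm.

(ii) In the logarithmic ranges, Landau damping of the rung and on-shell scattering in the nonsingular channels are of relative order $T/v_Fq$ or $q/k_F$. Both are integrable against $dq/q$.

(iii) Static corrections to the collinear rung are covered by Eq. (13). For the head-on rung, $W$ confines every further loop to an angular width $\alpha$, and only Cooper loops produce $\ln T$. For example, the crossed box is of order $\int d^2\kappa\,W^2(\kappa)/v_F|\kappa_n|$. Here $\kappa_n$ and $\kappa_t$ are the normal and tangential loop momenta, and the Pauli principle requires $|\kappa_n|>\kappa_t^2/2k_F$. The result is $O(\alpha\ln\alpha^{-1})/\nu$, and the mass, residue and static vertex corrections are no larger. Two-plasmon exchange is infrared singular in individual diagrams. At loop frequencies $\omega\gg v_F\kappa$, however, the box and crossed box contain $\pm1/\omega^2$ and this singularity cancels. These terms change $a$ by $\alpha$ times powers of $\ln\alpha$.

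(iv) The broadening itself relaxes energy conservation. This moves the ends of the logarithmic ranges by $\ln(\Gamma\varepsilon_F/T^2)$, which is $O(\ln\alpha^{-1})$ for bounded $\alpha L$.

None of these terms affects Eq. (21). At fixed $\alpha$ and extremely low $T$, corrections to the rung modify the tail of $u_j$ and may cause Kohn-Luttinger pairing [16]. We therefore claim Eq. (23) only for the ladders. The bound (2) concerns thermal states, and we have not established its counterpart for $|\xi|\gg T$. The samples of Ref. [1] have $r_s\approx1.4$ and $L\approx3$, where nonlogarithmic terms are as large as logarithmic ones. The numerical agreement found in Refs. [2,3] thus does not test the asymptotic law.

In summary, we have resummed both sources of the $T^2\ln T$ broadening in a two-dimensional electron gas. Unitarity and a sum rule in the particle-hole channel remove the collinear logarithm. The Cooper channel turns the head-on logarithm into the universal function $\Phi$. At high density the broadening is one half of the RPA value for $\ln r_s^{-1}\ll\ln(\varepsilon_F/T)\ll r_s^{-1}$, and it crosses over to $T^2\ln\ln(\varepsilon_F/T)$ at lower temperatures.

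---

[1] S. Q. Murphy, J. P. Eisenstein, L. N. Pfeiffer, and K. W. West, Phys. Rev. B **52**, 14825 (1995).

[2] L. Zheng and S. Das Sarma, Phys. Rev. B **53**, 9964 (1996).

[3] T. Jungwirth and A. H. MacDonald, Phys. Rev. B **53**, 7403 (1996).

[4] A. V. Chaplik, Sov. Phys. JETP **33**, 997 (1971); C. Hodges, H. Smith, and J. W. Wilkins, Phys. Rev. B **4**, 302 (1971); G. F. Giuliani and J. J. Quinn, Phys. Rev. B **26**, 4421 (1982).

[5] Y. Liao, D. Buterakos, M. Schecter, and S. Das Sarma, arXiv:2003.09433; S. Das Sarma and Y. Liao, arXiv:2101.07802.

[6] Z. Qian and G. Vignale, Phys. Rev. B **71**, 075112 (2005); Z. Qian, arXiv:cond-mat/0512454.

[7] S. Boeve and J. Hofmann, arXiv:2611.27980.

[8] D. S. Novikov, arXiv:cond-mat/0603184.

[9] D. Menashe and B. Laikhtman, Phys. Rev. B **54**, 11561 (1996).

[10] D. S. Saraga, B. L. Altshuler, D. Loss, and R. M. Westervelt, arXiv:cond-mat/0310421 and cond-mat/0408362.

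[11] I. L. Aleiner and K. B. Efetov, arXiv:cond-mat/0602309; A. V. Chubukov and D. L. Maslov, arXiv:0704.3457.

[12] A. V. Chubukov, D. L. Maslov, S. Gangadharaiah, and L. I. Glazman, Phys. Rev. B **71**, 205112 (2005).

[13] J. Nilsson and A. H. Castro Neto, arXiv:cond-mat/0506146.

[14] A. A. Abrikosov, L. P. Gorkov, and I. E. Dzyaloshinski, *Methods of Quantum Field Theory in Statistical Physics* (Prentice-Hall, Englewood Cliffs, 1963).

[15] M. Sh. Birman and M. G. Krein, Dokl. Akad. Nauk SSSR **144**, 475 (1962); D. R. Yafaev, *Mathematical Scattering Theory: General Theory* (American Mathematical Society, Providence, 1992).

[16] V. M. Galitski and S. Das Sarma, arXiv:cond-mat/0211355.
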